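\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

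\title[Mordell--Weil ranks of isotrivial Jacobians]{Mordell--Weil ranks of isotrivial Jacobians over the plane: a formula and a sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kloosterman expressed the Mordell--Weil rank of the Jacobian of $f(x,y)+g(s,t)=0$ over $\C(s,t)$ through the Alexander polynomial of $g$, under a divisibility hypothesis and a vanishing hypothesis. We give a formula that needs neither, and we show that a root of large order enters it with multiplicity at most three, unless $g$ is reducible and the root comes from a pencil. The singularities and the degree of $g$ are arbitrary.

In particular, a root of large order of the Alexander polynomial of a reduced plane curve with $N$ components has multiplicity at most $\max(3,N)$. This is optimal for every $N$.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}
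Let $f\in\C[x,y]$ be a squarefree weighted homogeneous polynomial, of degree $e$ for coprime positive weights $w_1,w_2$. Let $g\in\C[s,t]$ be a squarefree polynomial of degree $d$ with $N\geq1$ irreducible factors, and let $C\subset\Ps^2$ be the closure of its zero set. Put $K=\C(s,t)$. We study the Jacobian $J$ of the curve $f(x,y)+g=0$ over $K$. It is a twist of the Jacobian $J_0$ of the complex curve $f+1=0$, on which $\mu_e$ acts.

For $f=x^2+y^3$ and cuspidal $C$, Cogolludo-Agust\'in and Libgober \cite{CogLib} computed the rank of $J(K)$ from the Alexander polynomial $\Delta_C$. Libgober \cite{LibIso} treated irreducible curves whose singularities are of CM type. Kloosterman \cite[Theorem 1.1]{Klo} replaced such local conditions by the global hypothesis
\begin{equation}\label{eqHyp}
e\mid d\quad\text{and}\quad\sum_{0<\alpha<1}\nu(\alpha)\delta_\alpha=0 .
\end{equation}
Here $\nu(\alpha)=\nu(-\alpha)$ is the multiplicity of $\alpha$ in the spectrum of $f$, and $\delta_\alpha$ is the defect of an ideal of quasiadjunction of $C$. Under this hypothesis he proved
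\begin{equation}\label{eqKlo}
\rank J(K)=\sum_{0<\alpha<1}(\nu(\alpha)+\nu(\alpha-1))\ord_{\exp(2\pi i\alpha)}\Delta_C .
\end{equation}

This leaves two questions. What is the rank when (\ref{eqHyp}) fails, and how large can the multiplicities in (\ref{eqKlo}) be? The second question is raised in \cite{LibIso}. The bounds in \cite{CogLib,KloSyz} grow linearly with $d$. We address the first question for all $g$, and we answer the second for all roots of large order.

We need some notation. The \emph{level} of a rational number $\alpha\in(0,1)$ is its denominator $n$. Let $S_n$ be a smooth projective $\mu_n$-equivariant model of $K(g^{1/n})$. Let $V_\alpha$ be the space of holomorphic $1$-forms on $S_n$ that lie in $g^{-\alpha}\Omega^1_K$. Put
\[
\delta_\alpha=\dim V_\alpha,\qquad m_n=\delta_\alpha+\delta_{1-\alpha},\qquad
\Phi_n=\{\alpha\text{ of level }n:\delta_\alpha>0\}.
\]
The number $m_n$ is the dimension of an eigenspace of $H^1(S_n,\C)$ for a faithful character, so it depends only on $n$. If $n\mid d$, then $\delta_\alpha$ is the defect in (\ref{eqHyp}), and $m_n$ is the multiplicity of a primitive $n$-th root of unity as a root of $\Delta_C$ \cite{LibPlane}.

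We call $n$ \emph{definite} if $\delta_\alpha\delta_{1-\alpha}=0$ for all $\alpha$ of level $n$. If moreover $m_n>0$, then $\Phi_n$ is a CM type of the $n$-th cyclotomic field. Let $A_n$ be an abelian variety of this type. Let $k_n$ be the largest $k$ such that $A_n^k$ is a $\mu_e$-equivariant isogeny factor of $J_0$. This number depends only on $f$ and on the set $\Phi_n$.

\begin{theorem}\label{thmMain}
There is an absolute constant $n_0$ with the following property. For all $f$ and $g$ as above we have $\rank J(K)=\sum r_n$, where $n$ runs over the divisors $n>1$ of $e$ with $m_n>0$, and the terms are as follows.
\begin{enumerate}
\item If $n$ is definite, then $r_n=\varphi(n)k_nm_n$. If in addition $n\geq n_0$, then
\[ m_n\leq3. \]
\item If $n$ is not definite, then $2\leq m_n\leq N$, and $g=G(\phi)h^n$ for some $\phi,h\in K$ and some rational function $G$ of one variable. The term $r_n$ is the rank of the group of equivariant homomorphisms from the level $n$ part of the Jacobian of the complex curve $y^n=G(x)$ to $J_0$.
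\end{enumerate}
If $g$ is irreducible, then every level is definite, and $\Phi_n$ consists of all $\alpha>1/2$ of level $n$ as soon as $m_n\geq2$.
\end{theorem}

For $\alpha$ of level $n$ we have $k_n\leq\nu(\alpha)+\nu(\alpha-1)$, with equality exactly when $\nu$ vanishes on $\Phi_n$. Under (\ref{eqHyp}) every level occurring in $J_0$ is definite and equality holds, so the theorem contains (\ref{eqKlo}). For $f=x^p+y^q$ with $p,q$ coprime, $k_n$ is $1$ if $\Phi_n$ is the set of numbers $i/p+j/q<1$ of level $n$ with $i,j\geq1$, and is $0$ otherwise.

\begin{corollary}\label{corRank}
Suppose that every monodromy eigenvalue of $f$ other than $1$ has order at least $n_0$. If $g$ is irreducible, or if (\ref{eqHyp}) holds, then
\[ \rank J(K)\leq6\dim J. \]
For $f=x^2+y^p$, with $p\geq n_0$ prime, equality holds for some irreducible $g$.
\end{corollary}

\begin{corollary}\label{corAlex}
Let $C$ be a reduced plane curve with $N$ irreducible components. A root of $\Delta_C$ of order $n\geq n_0$ has multiplicity at most $\max(3,N)$. For every $N$ this bound is attained for infinitely many $n$.
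\end{corollary}

The constant $n_0$ is effective, but we have not computed it. It must exceed $6$, since \cite{CogLib} contains a cuspidal curve with $m_6=4$. The CM type cannot be left out of Theorem~\ref{thmMain}, even for elliptic curves:

\begin{proposition}\label{prpIco}
There is an irreducible $g$ of degree $78$ such that $\Delta_C$ vanishes at the primitive sixth roots of unity, while $y^2=x^3+g$ has rank $0$ over $K$.
\end{proposition}

The rank formula is the easier part of Theorem~\ref{thmMain}. It combines the description of $J(K)$ by Albanese varieties \cite{CogLib,LibIso,Sal} with the method of de Franchis and Comessatti for double and triple planes; see \cite{CatCil}, and \cite{ACL} for the relation with orbifold pencils.

The main work is the bound $m_n\leq3$. Suppose that $V_\alpha$ contains four independent forms, with $\alpha$ close to $1/2$, and that they do not come from a pencil. Their primitives parametrize a surface in $\C^4$ whose Gauss map has degree much smaller than $d$. This forces them to satisfy an Euler--Poisson--Darboux equation. Along a suitable divisor we expand the solutions in hypergeometric functions. Schwarz's list leaves exactly four nonconstant leading terms. If all four occur, then a Fermat curve of large degree is dominated by a surface of degree at most two over $\Ps^2$, which is impossible.

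In Section~\ref{secMW} we reduce Theorem~\ref{thmMain} to a statement about a single space $V_\alpha$. In Section~\ref{secEPD} we derive the differential equation, and in Section~\ref{secExp} we expand its solutions. Section~\ref{secSch} finishes the proof. Section~\ref{secEx} contains the examples and proves the corollaries and Proposition~\ref{prpIco}.

\section{Cyclic multiple planes and the rank formula}\label{secMW}
A form $\omega\in V_\alpha$ is closed. Near a general point of a component $\{x=0\}$ of $C$ it therefore has the shape
\begin{equation}\label{eqLoc}
\omega=d(x^{1-\alpha}u),\qquad u\text{ holomorphic}.
\end{equation}
Near a general point of the line at infinity, a primitive of $\omega$ is holomorphic in $s^{-1/n}$ and $t/s$. Its $k$-th derivatives in $s,t$ thus vanish there to order at least $k$. These two facts give the following lemma.

\begin{lemma}\label{lemWedge}
If $\omega\in V_\alpha$ and $\omega'\in V_{\alpha'}$, then $\omega\wedge\omega'=g^{1-\alpha-\alpha'}P\,ds\wedge dt$, where $P$ is a polynomial of degree at most $(\alpha+\alpha'-1)d-2$. In particular $\omega\wedge\omega'=0$ if $\alpha+\alpha'\leq1$.
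\end{lemma}

We say that $n$ is of \emph{pencil type} if $m_n>0$ and the faithful eigenspaces of $H^1(S_n,\C)$ are pulled back from a curve $B$, by an equivariant rational map $S_n\dashrightarrow B$ with irreducible general fiber. By Galois conjugation it suffices to check this for one faithful character.

\begin{lemma}\label{lemPencil}
Let $n$ be of pencil type. Then $B$ has an equation $y^n=G(\phi)$ with $g=G(\phi)h^n$ and $\phi,h\in K$, and $m_n\leq N$. If $n$ is also definite and $n\neq6$, then $m_n\leq3$.
\end{lemma}
\begin{proof}
The group $\mu_n$ acts faithfully on $B$. The function field of $B/\mu_n$ is a rational field $\C(\phi)$, algebraically closed in $K$. Kummer theory gives the equation. If $B\to\Ps^1$ has $b$ branch points, then $m_n=b-2$.

Suppose that $b\geq N+3$. Then there are three branch points over which no component of $C$ lies. Let $e_1,e_2,e_3\geq2$ be their ramification indices. The corresponding fibers of $\phi$ in $\C^2$ are divisible by $e_1,e_2,e_3$. The triangle group of type $(e_1,e_2,e_3)$ has a nontrivial finite quotient. The associated cover of $\Ps^1$ pulls back to a nontrivial irreducible cover of $\C^2$ which is unramified in codimension one. This is impossible, so $m_n\leq N$.

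Let $a_1,\dots,a_b\in\frac1n\Z\setminus\Z$ be the local exponents of $G^{1/n}$. By the Chevalley--Weil formula, the faithful eigenspaces have Hodge numbers $\sum_i\{\pm ka_i\}-1$, for $k\in(\Z/n\Z)^*$. If $n$ is definite, it follows that $\sum_i\|ka_i\|\leq1$ for all $k$, where $\|\cdot\|$ is the distance to $\Z$. On the other hand $\prod_k2\sin(\pi\|ka_i\|)\geq1$, being the absolute norm of a nonzero algebraic integer. By concavity of $\log\sin$, the mean of $\|ka_i\|$ over $k$ is at least $1/6$, with equality only if $a_i$ has denominator $6$. Hence $b\leq5$ unless $n=6$.
\end{proof}

\begin{lemma}\label{lemType}
Suppose that $m_n\geq2$ and that $n$ is not of pencil type. Then $\Phi_n$ consists of all $\alpha>1/2$ of level $n$. For each of them $\delta_\alpha=m_n$ and $V_\alpha\wedge V_\alpha\neq0$.
\end{lemma}
\begin{proof}
If $n=2$, Lemma~\ref{lemWedge} shows that the Albanese image of $S_2$ is a curve, so $n$ is of pencil type. Let $n>2$. Suppose that $0\neq\omega\in V_\alpha$ has zero wedge product with all of $V_\alpha\oplus V_{1-\alpha}$. This space has dimension $m_n\geq2$. By the Castelnuovo--de Franchis theorem it is pulled back from the base of a fibration. The fibration is defined by the eigenform $\omega$, so it is equivariant, and $n$ is of pencil type. Thus there is no such $\omega$. With Lemma~\ref{lemWedge} this gives first $V_\alpha=0$ for $\alpha<1/2$, and then the other claims.
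\end{proof}

Sections~\ref{secEPD}--\ref{secSch} are devoted to the following result.

\begin{theorem}\label{thmThree}
There is an absolute constant $\eps_0>0$ such that $\dim V_\alpha\leq3$ whenever $1/2<\alpha<1/2+\eps_0$ and $V_\alpha\wedge V_\alpha\neq0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmMain}, assuming Theorem~\ref{thmThree}]
The substitution $(x,y)\mapsto(g^{-w_1/e}x,g^{-w_2/e}y)$ identifies $J(K)$ with $\Mor(S_e,J_0)^{\mu_e}$. The group $J_0^{\mu_e}$ is finite, because the quotient of $f+1=0$ by $\mu_e$ is rational. Hence
\[ J(K)\otimes\Q=\Hom_{\mu_e}(\Alb S_e,J_0)\otimes\Q, \]
as in \cite{LibIso} and \cite[Theorem A]{Sal}. Up to isogeny both abelian varieties split into their level $n$ parts, on which $\mu_e$ acts through characters of order $n$. Let $r_n$ be the contribution of level $n$. The character of $g^{-\alpha}$ has multiplicity $\nu(\alpha-1)$ in $H^{1,0}(J_0)$ and $\nu(\alpha)$ in $H^{0,1}(J_0)$.

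Let $n$ be definite. Each faithful eigenspace of $H^1(S_n)$ has a single Hodge type. So every subspace of the level $n$ part of $H^1(S_n,\Q)$ over the cyclotomic field is a Hodge substructure. The level $n$ part of $\Alb S_e$ is therefore equivariantly isogenous to $A_n^{m_n}$. The equivariant endomorphism algebra of $A_n$ is the cyclotomic field, so $r_n=\varphi(n)k_nm_n$.

For $n>6$ there is an $\alpha$ of level $n$ with $0<\alpha-1/2\leq2/n$. For large definite $n$, the bound $m_n\leq3$ thus follows from Lemma~\ref{lemPencil} if $n$ is of pencil type, and from Lemma~\ref{lemType} and Theorem~\ref{thmThree} otherwise.

If $n$ is not definite, then $m_n\geq2$, and $n$ is of pencil type by Lemma~\ref{lemType}. Lemma~\ref{lemPencil} gives (2). If $N=1$, no level with $m_n\geq2$ is of pencil type, and the last assertion follows.
\end{proof}

\section{The Euler--Poisson--Darboux equation}\label{secEPD}
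Write $\alpha=1/2+\eps$ and $\beta=1/2-\eps$, and let $n$ be the level of $\alpha$. We assume that $V\subset V_\alpha$ has dimension four and that $V\wedge V\neq0$. We will reach a contradiction if $\eps$ is smaller than an absolute constant. All constants implied by $O(\cdot)$ are absolute. Lemma~\ref{lemWedge} gives $\eps d\geq1$.

Let $W$ be the five-dimensional space of local primitives of forms in $V$. Let $\bz=(z_1,\dots,z_4)$ consist of primitives of a basis of $V$. Let $Q\subset K^4$ be the plane spanned by $g^{-\beta}\bz_s$ and $g^{-\beta}\bz_t$. For rational vector fields $\xi,\xi'$ put
\[ I\!I(\xi,\xi')=g^{-\beta}\xi\xi'\bz\bmod Q. \]
This is a symmetric bilinear map to $K^4/Q$.

\begin{lemma}\label{lemOsc}
Any two independent forms in $V$ have nonzero wedge product. The values of $I\!I$ span $K^4/Q$.
\end{lemma}
\begin{proof}
Suppose that $\omega_2=\phi\,\omega_1\neq0$ in $V$, with $\phi$ nonconstant. Choose $\omega_3\in V$ with $\omega_1\wedge\omega_3\neq0$. By Lemma~\ref{lemWedge}, $\phi$ is a quotient of polynomials of degree at most $2\eps d$. Since $d\phi\wedge\omega_1=0$, a nonzero polynomial vector field $\xi$ of degree at most $4\eps d$ annihilates $\omega_1$. By (\ref{eqLoc}) it is tangent to every component of $C$. Then $g^{-\beta}\omega_3(\xi)$ is a nonzero polynomial of degree at most $(4\eps-\beta)d<0$, which is absurd.

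A subspace of $K^4$ stable under $\partial_s$ and $\partial_t$ is defined over $\C$. If it contains $Q$ it is all of $K^4$, since the $dz_i$ are independent. So if the second claim fails, the derivatives of order one and two span a hyperplane, and the third derivatives do not all lie in it. Modulo this hyperplane they define a symmetric trilinear form $l(\xi)I\!I(\xi',\xi'')$, with $l$ linear and nonzero. By symmetry, a nonzero $\xi\in\ker l$ satisfies $\xi Q\subset Q$.

The ratios of the Pl\"ucker coordinates of $Q$ are then first integrals of $\xi$, and they are not all constant. They define a fibration on a blow-up of $S_n$, along whose fibers $Q$ is constant. Hence two independent forms of $V$ restrict to zero on a given general fiber. Their cohomology classes vanish on the nearby fibers, so the forms do too. Both forms thus annihilate $\xi$, contrary to the first claim.
\end{proof}

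The kernel of $I\!I$ on symmetric tensors is therefore spanned by a product $\xi_1\xi_2$. The vector fields $\xi_1,\xi_2$ define the conjugate net of the surface $\bz$, in the classical terminology \cite{Dar}. They are the null vectors of the nonzero quadratic form
\[ \sigma(\xi)=g^{4\eps}\det(\bz_s,\bz_t,\xi\bz_s,\xi\bz_t). \]

\begin{lemma}\label{lemSigma}
The coefficients of $\sigma$ are polynomials of degree at most $4\eps d$. The form $\sigma$ vanishes on the tangent vectors of $C$.
\end{lemma}
\begin{proof}
Near a general point of $C=\{x=0\}$ write $\bz=x^\beta\bu$, up to constants. Put $X_1=x^{1-\beta}\bz_x=\beta\bu+x\bu_x$ and $X_2=x^{-\beta}\bz_y=\bu_y$. Up to a unit, $\sigma(\xi)=\det(X_1,X_2,\xi X_1,\xi X_2)$. This is regular. For $\xi=\partial_y$ it vanishes on $C$, since $\partial_yX_1\equiv\beta X_2\bmod x$. The behavior of $\bz$ at infinity gives the degree bound.
\end{proof}

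Let $L$ be obtained from $K$ by adjoining a square root of the discriminant of $\sigma$, and let $Y$ be the normalization of $\Ps^2$ in $L$. The degree of a divisor on $Y$ is its intersection number with the pullback of a line, divided by $[L:K]$. We call a $\Q$-divisor $\sum c_EE$ \emph{small} if $\sum|c_E|\deg E=O(\eps d)$. We call a function in $L$ small if its polar divisor is small. The zero divisor of a nonzero small function is then small as well. The ramification divisor of $Y\to\Ps^2$ is small. Hence a bounded number of field operations and partial derivatives preserves smallness.

Choose $\xi_1,\xi_2$ with small coefficients. Let $\Sigma$ be a small reduced divisor which contains the ramification divisor and the preimage of the line at infinity. We also require it to contain the zeros and poles of all nonzero coefficients of $\sigma$, $\xi_1$, $\xi_2$, $\xi_1\wedge\xi_2$ and $g^{2\eps}\bz_s\wedge\bz_t$. Among the prime divisors over $C$ and outside $\Sigma$, let $C_1$ be the sum of those tangent to $\xi_2$, and $C_2$ the sum of those tangent to $\xi_1$.

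\begin{lemma}\label{lemHalf}
The fields $\xi_1,\xi_2$ are independent, and $\deg C_i=d/2+O(\eps d)$. For nonconstant $z\in W$ we have $\xi_1z\neq0$, and the divisor of $\xi_1z$ differs from $(\beta-1)C_1+\beta C_2$ by a small divisor. The same holds with the indices exchanged.
\end{lemma}
\begin{proof}
Choose $z$ with $\xi_2z\neq0$. This function has order at least $\beta$ along $C_1$, and at least $\beta-1$ along the other divisors over $C$ outside $\Sigma$. Its remaining poles form a small divisor. Its divisor has degree zero, so $\deg C_1\leq d/2+O(\eps d)$. The same holds for $C_2$. By Lemma~\ref{lemSigma} the union of $C_1$ and $C_2$ has degree $d-O(\eps d)$. So $C_1\neq C_2$, the two fields are independent, and the degrees are as stated.

Now $\xi_1$ is transversal to $C_1$, so $\xi_1z\neq0$ for nonconstant $z$ by (\ref{eqLoc}). The divisor of $\xi_1z$ minus $(\beta-1)C_1+\beta C_2$ has small negative part and degree $O(\eps d)$. Hence it is small.
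\end{proof}

Let $\eta_1,\eta_2$ be the $1$-forms dual to $\xi_1,\xi_2$. Define $p,q\in L$ by
\[ \xi_1\xi_2\bz\equiv p\,\xi_1\bz\pmod{\xi_2\bz},\qquad \xi_2\xi_1\bz\equiv q\,\xi_2\bz\pmod{\xi_1\bz}. \]
Put $\theta_1=-q\eta_1/\beta$ and $\theta_2=p\eta_2/\beta$. These two forms do not change when $\xi_1$ and $\xi_2$ are rescaled.

\begin{proposition}\label{prpEPD}
The function $pq$ is small and nonzero, and
\[ d\theta_1=d\theta_2=-\theta_1\wedge\theta_2 . \]
The closed form $\Lambda=\theta_1-\theta_2$ has residue $-1$ along $C_1+C_2$, and its other poles lie in $\Sigma$. The vector fields $\partial_1,\partial_2$ dual to $\theta_1,\theta_2$ satisfy $[\partial_1,\partial_2]=\partial_1+\partial_2$ and
\begin{equation}\label{eqEPD}
\partial_1\partial_2z=\beta\,\partial_1z+(1-\beta)\,\partial_2z\qquad(z\in W).
\end{equation}
\end{proposition}
\begin{proof}
By Cramer's rule $p$ and $q$ are regular outside $\Sigma+C_1+C_2$, and their poles along $\Sigma$ form a small divisor.

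At a general point of $C_1$ choose coordinates such that $C_1=\{x=0\}$ and, after rescaling, $\xi_1=\partial_x$ and $\xi_2=\partial_y$. The vectors $X_1,X_2$ from the proof of Lemma~\ref{lemSigma} are independent at this point, by the choice of $\Sigma$. The vector $\bu_{xy}=x^{-\beta}(\bz_{xy}-\beta\bz_y/x)$ is holomorphic and lies in their span. It is thus a holomorphic combination of them. This means that $p/x$ and $q-\beta/x$ are holomorphic. In these coordinates
\begin{align*}
\beta^2(d\theta_1+\theta_1\wedge\theta_2)&=(\beta q_y-pq)\,dx\wedge dy,\\
\beta^2(d\theta_2+\theta_1\wedge\theta_2)&=(\beta p_x-pq)\,dx\wedge dy.
\end{align*}
Both forms are regular along $C_1$, and the second vanishes there. Symmetrically, both are regular along $C_2$, and the first vanishes there. Each of them has a small polar divisor and vanishes on a divisor of degree $d/2+O(\eps d)$. So both are zero.

The same local description gives the residues. It also shows that $p,q\neq0$ and that $pq$ is regular along $C_1+C_2$. The formula for $[\partial_1,\partial_2]$ is dual to the formula for $d\theta_i$. Finally, for the choice $\xi_i=\partial_i$ we have $p=\beta$ and $q=-\beta$, which gives (\ref{eqEPD}).
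\end{proof}

Locally one can write $\theta_1=du/(u-v)$ and $\theta_2=dv/(u-v)$. Then (\ref{eqEPD}) is the Euler--Poisson--Darboux equation $(u-v)z_{uv}=\beta(z_u-z_v)$.

We now select a divisor at which the residue of $\Lambda$ dominates everything else. By Lemma~\ref{lemHalf} the functions $X_{ij}=\xi_jz_i/\xi_jz_1$ are small. Let $U$ be the $\C$-span of the products of at most ten functions $X_{ij}$ or $\xi_kX_{ij}$. For a component $E$ of $\Sigma$, let $w_E$ be the least number $\geq1$ which bounds $|\ord_E|$ on the following functions: the nonzero elements of $U$; the functions $p$, $q$, $\xi_1z_1$, $\xi_2z_1$; and the nonzero coefficients of $\eta_1$, $\eta_2$, $\eta_1\wedge\eta_2$.

\begin{lemma}\label{lemDiv}
There is a component $E$ of $\Sigma$ along which the residue $\rho$ of $\Lambda$ satisfies $\re\rho>0$ and $w_E=O(\eps\re\rho)$.
\end{lemma}
\begin{proof}
We claim that $\sum w_EE$ is small. Only the contribution of $U$ needs an argument, and we use Wronskians as in \cite{BM}. The space $U$ has a basis $u_1,\dots,u_m$ of small functions, with $m=O(1)$. Some generalized Wronskian $R=\det(\partial^{I_i}u_j)$, with multi-indices $|I_i|<m$, is nonzero. It is small. Any nonzero $u\in U$ can replace one of the $u_j$, and this multiplies $R$ by a nonzero constant. Since $\partial_s$ and $\partial_t$ lower $\ord_E$ by at most two,
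\[ |\ord_Eu|\leq|\ord_ER|+\sum_j|\ord_Eu_j|+2m^2. \]
This proves the claim. The residue theorem on the preimage of a general line gives $\sum_{E\subset\Sigma}\deg E\cdot\operatorname{res}_E\Lambda=\deg(C_1+C_2)\geq d/2$. The lemma follows by comparing the two sums.
\end{proof}

\section{Expansions along a divisor}\label{secExp}
Fix $E$ as in Lemma~\ref{lemDiv}, and put $w=w_E$. Replace $E$ by a divisor above it in the normalization of $Y$ in $L(g^{1/n})$, and multiply $\rho$ and $w$ by the ramification index. The elements of $W$ are then holomorphic at a general point of $E$.

Since $\Lambda$ is closed and $\rho\neq0$, the implicit function theorem gives coordinates $(\tau,y)$ at such a point with $E=\{\tau=0\}$ and $\Lambda=\kappa\,d\tau/\tau$. Here either $\kappa=\rho$ (the \emph{regular} case), or $\kappa=\tau^{-k}+\rho$ with $k\geq1$ (the \emph{irregular} case). Put $\iota=1/\rho$ in the regular case and $\iota=0$ in the irregular case. We write $\ord$ for the order in $\tau$. In the frame $d\tau/\tau,dy$, the coefficients of $\theta_1$ have order at least $-O(w)$, and the coefficient of $\theta_1\wedge\theta_2$ has order $O(w)$.

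\begin{lemma}\label{lemR}
There is a formal Laurent series $r$ in $\tau$, with coefficients holomorphic in $y$, such that $dr+r\Lambda=\theta_1$. It satisfies $\ord r\geq-O(w)$, $r_y\neq0$ and $\ord r_y=O(w)$.
\end{lemma}
\begin{proof}
Solve $(\tau\partial_\tau+\kappa)r=\theta_1(\tau\partial_\tau)$ term by term. In the regular case this is possible because $j+\rho\neq0$ for $j\geq-O(w)$. The form $\Xi=dr+r\Lambda-\theta_1$ is then $\phi\,dy$ for some $\phi$, and Proposition~\ref{prpEPD} gives $d\Xi=\Xi\wedge\Lambda$. So $(\tau\partial_\tau+\kappa)\phi=0$, whence $\phi=0$. The claims on $r_y$ follow from $\Lambda\wedge dr=\theta_1\wedge\theta_2$.
\end{proof}

Move the point on $E$ so that the leading coefficient of $r_y$ is nonzero at $y=0$. From now on $\partial_\tau,\partial_r$ are the derivations dual to $d\tau,dr$. Put $\vartheta=\kappa^{-1}\tau\partial_\tau$. Then
\begin{equation}\label{eqFrame}
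\partial_1=\vartheta+(1-r)\partial_r,\qquad\partial_2=-\vartheta+r\partial_r,
\end{equation}
and (\ref{eqEPD}) becomes
\begin{equation}\label{eqHG}
r(1-r)\partial_r^2z+(1-2r)(1-\beta-\vartheta)\partial_rz=\vartheta(\vartheta-2\eps)z .
\end{equation}

We want to expand $z$ in powers of $\tau$, with functions of $r$ as coefficients. If $r$ restricts to a nonconstant function on $E$, this is immediate. We then arrange that $r_0=r(0,0)\neq0,1$, and put $x=r-r_0$ and $\ell=0$.

Otherwise $r$ takes a constant value $r_0\in\Ps^1$ on $E$. Put $x=r-r_0$, or $x=1/r$ if $r_0=\infty$. After moving the point again, $x=\tau^\ell v$ with $v$ a unit in $\C[[\tau,y]]$ and $\ell\geq1$. Lemma~\ref{lemR} gives $\ell=O(w)$.

Let $D=x\partial_x$. In all cases a multiple of (\ref{eqHG}) reads $\cP z=0$, where
\[ \cP=(D-c_1-c_1'\vartheta)(D-c_2-c_2'\vartheta)+xR(x,D,\vartheta). \]
Here $R$ is a polynomial of degree at most two in $(D,\vartheta)$, and the constants are as follows.
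\[
\begin{array}{|c|cc|}
\hline
r_0&(c_1,c_1')&(c_2,c_2')\\
\hline
\neq0,1,\infty&(0,0)&(1,0)\\
0\text{ or }1&(0,0)&(\beta,1)\\
\infty&(0,-1)&(2\eps,-1)\\
\hline
\end{array}
\]

For $\ell=0$ put $\cR=\C[[x]]((\tau))$. For $\ell\geq1$ let $\cR$ be the ring of formal sums $\sum P_{\gamma,b}(\sL)\tau^\gamma x^b$, with $\gamma,b\in\C$ and polynomials $P_{\gamma,b}$ in a symbol $\sL$, subject to two conditions. First, the \emph{index} $j=\gamma+\ell b$ of each term is an integer, and only finitely many terms have index below any bound. Second, only finitely many values of $\gamma$ have real part below any bound. We let the derivations act by $D\sL=1$ and $\tau\partial_\tau\sL=-\ell$.

Fix a branch of $\log v$. The substitution $\tau^\gamma x^b\mapsto\tau^jv^b$, $\sL\mapsto\log v$ is a differential homomorphism $\cR\to\C[[y]]((\tau))$. It is injective. Indeed, if $\sum\tau^jF_j(v)$ maps to zero, then so do its images under all powers of $D$. The first nonzero $F_j$ would then vanish to infinite order at $v(0,0)$.

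\begin{proposition}\label{prpExp}
The space $W$ is contained in $\cR$. Every monomial in an element of $W$ has the form $\tau^{\gamma+h'}x^{b+h}$ with integers $h,h'\geq0$, where $h'=0$ in the regular case, and
\begin{equation}\label{eqExp}
\gamma=\frac{j-\ell c_i}{1+c_i'\ell\iota},\qquad b=c_i+c_i'\gamma\iota
\end{equation}
for some $i\in\{1,2\}$ and some integer $j\geq-O(w)$.
\end{proposition}
\begin{proof}
This is clear if $\ell=0$, so let $\ell\geq1$. Put $\cP_0=\prod_i(D-c_i-c_i'\iota\tau\partial_\tau)$. Then $\cP-\cP_0$ raises the index. On $\tau^\gamma x^b\C[\sL]$ the $i$-th factor of $\cP_0$ acts as
\begin{equation}\label{eqInd}
(b-c_i-c_i'\gamma\iota)+(1+c_i'\ell\iota)\partial_\sL .
\end{equation}
This operator is surjective, since $\ell\iota=O(\eps)$.

On terms of a fixed index $j$, the operator $\cP_0$ is an Euler operator of order two in $v$. Its kernel has dimension two, with exponents (\ref{eqExp}). By successive corrections, a basis of this kernel extends to two solutions of $\cP z=0$ whose monomials have the stated form. Their Cauchy data $(z,Dz)|_{y=0}$ form a basis of $\tau^j\C^2$ modulo $\tau^{j+1}$.

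The Cauchy data of $z\in W$ have order at least $-O(w)$, because $D=(x/x_y)\partial_y$. They are therefore the Cauchy data of an infinite linear combination of the above solutions, with $j\geq-O(w)$. This combination lies in $\cR$, since $\re\gamma\to\infty$ with $j$ in (\ref{eqExp}). In the coordinates $(\tau,y)$, the coefficient of $\partial_y^2$ in $\cP$ is $(x/x_y)^2$ times a unit. So a solution in $\C[[y]]((\tau))$ is determined by its Cauchy data, and the combination equals $z$.
\end{proof}

\section{Schwarz's list and a Fermat curve}\label{secSch}
Order $\C$ lexicographically by real and imaginary part. Consider the field $\cN=\C(\sL)((x^\C))$ of Hahn series. The constants of $\partial_r$ in $\cN$ are the complex numbers. Collecting powers of $\tau$ embeds $\cR$ in $\cN((\tau^\C))$. We write $\val$ for the least exponent of $\tau$ in this field. It differs from $\ord$ if $\ell>0$.

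Let $K_0$ be the field generated over $\C$ by all derivatives of positive order of elements of $W$ with respect to $\partial_1,\partial_2$. It embeds in $\cN((\tau^\C))$ by Proposition~\ref{prpExp}. It also lies in $L(g^{1/n})$, so its transcendence degree is at most two. Let $\gr K_0$ be the graded ring of initial forms $\tau^\gamma F$, $F\in\cN$, of elements of $K_0$. Its part of degree zero is the residue field $k_0$. The derivations $\partial_1$, $\partial_2$ and $\partial_r=\partial_1+\partial_2$ preserve $K_0$ and do not lower $\val$. So they act on $\gr K_0$.

\begin{lemma}\label{lemRes}
Suppose that $\val$ is nontrivial on $K_0$ and that $\partial_r\neq0$ on $\gr K_0$.
\begin{enumerate}
\item The field $k_0$ is an algebraic extension of $\C(r)$.
\item Suppose also that $K_0\subset\cN((\tau^{1/m}))$ for some $m$, and that $\partial_\sL$ kills some nonzero initial form of nonzero degree. Then the $\tau$-adic closure $\hat K_0$ contains $r$. In particular it is stable under $\vartheta$ and contains $\vartheta W$.
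\item Under the hypotheses of (2), let $T\in\tau^\gamma\cN$ and $c,c'\in\C$ with $c\neq0$. If $(c+c'\partial_\sL)T\in\gr K_0$, then $T\in\gr K_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $k_0=\C$, the graded pieces have dimension at most one, and $\partial_r=[\partial_1,\partial_2]$ acts by zero. So $k_0\neq\C$, and by Abhyankar's inequality $k_0$ has transcendence degree one. Thus $\partial_2=\tilde r\partial_r$ on $k_0$ for some $\tilde r\in k_0$. The relation $[\partial_r,\partial_2]=\partial_r$ gives $\partial_r\tilde r=1$. This proves (1).

Under the hypotheses of (2), $\partial_\sL$ kills $k_0$ by (1), and hence all of $\gr K_0$. The operator $c+c'\partial_\sL$ is injective on $\cN$. So if $T'=(c+c'\partial_\sL)T$ lies in $\gr K_0$, then $T=T'/c$. This proves (3).

By (1) there is $\hat r\in K_0$ such that $u=\hat r-r$ has positive valuation. Suppose that $u\neq0$, with initial form $T$ of degree $\gamma$. By (\ref{eqFrame}),
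\[ \hat r\,\partial_r\hat r-\partial_2\hat r=u(1+\partial_ru)+\vartheta u . \]
This element of $K_0$ has initial form $(1+\iota\gamma-\iota\ell\partial_\sL)T$. So $T\in\gr K_0$ by (3), and we can improve $\hat r$. Iterating proves (2).
\end{proof}

For $0<\mu<1$ put $I_\mu=\int(r(1-r))^{\mu-1}dr$. Its monodromies around $0$ and $1$ are nontrivial rotations with different centers. Hence $I_\mu$ is transcendental over $\C(r)$.

\begin{lemma}\label{lemIrr}
The irregular case does not occur.
\end{lemma}
\begin{proof}
In the irregular case all exponents of $\tau$ lie in $\frac1n\Z$, and $\vartheta$ raises $\val$ by at least $k$. Let $z\in W$ be nonconstant. The right side of (\ref{eqHG}) has the same valuation as $\vartheta z$. So $\partial_rz$ is nonzero, say with initial form $\tau^\gamma G$, and $\val(\vartheta z)\geq\gamma$. Since $\partial_r\vartheta z=\vartheta\partial_rz$, the coefficients of $\vartheta z$ in degrees below $\gamma+k$ are constants. Let $c$ be the one in degree $\gamma$. Then
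\[ r(1-r)G'+(1-\beta)(1-2r)G=-2\eps c, \]
so $G=(r(1-r))^{\beta-1}(c'-2\eps cI_{1-\beta})$ for a constant $c'$. These functions form a space of dimension two which contains no nonzero constant. As $\dim V>2$, we can choose $z$ with $\gamma\neq0$. Lemma~\ref{lemRes}(1) now applies.

The coefficient of $\tau^\gamma$ in $\partial_2z$ is $rG-c$, so $c/G\in k_0$. Since $I_{1-\beta}$ is transcendental, $c=0$. Then $\partial_\sL G=0$, and the rest of Lemma~\ref{lemRes} applies.

The element $h=\gamma\,\partial_rz/\vartheta\partial_rz$ of $\hat K_0$ has initial form $\tau^{-k}$. Suppose that $h-\tau^{-k}$ has an initial form $T$ of degree $\gamma'<0$. Then $\vartheta h+k$ has initial form $\tau^k(\gamma'-\ell\partial_\sL)T$. So $T\in\gr K_0$, and we can remove it from $h$. After finitely many steps $\val(h-\tau^{-k})\geq0$. The derivation $h\vartheta$ then preserves $\hat K_0$, and $h\vartheta-\tau\partial_\tau$ raises $\val$ by at least $k$.

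Apply to $\vartheta z$ the product of the operators $h\vartheta-\gamma'$, for $\gamma'\in\frac1n\Z$ with $\gamma<\gamma'<\gamma+k$. Since $\val(\vartheta z)>\gamma$, the initial form of the result is a nonzero multiple of the term $\tau^{\gamma+k}F$ of $\vartheta z$. Here $F'=\gamma G$, so $F$ is a nonzero multiple of $I_\beta$ plus a constant. But $F'/F$ lies in $k_0$, so $F$ is algebraic. This is a contradiction.
\end{proof}

We are thus in the regular case. Put $\lambda^a=\tau^{a\rho}$, and say that the elements of $\lambda^a\cN$ have \emph{weight} $a$. On them $\vartheta=a-\iota\ell\partial_\sL$. Each homogeneous component of an element of $W$ solves (\ref{eqHG}). Put $\chi^0=\sqrt{(r-1)/r}$. Direct substitution shows that
\begin{equation}\label{eqModel}
1,\qquad z_0^0=I_\beta,\qquad z_\pm^0=\lambda^\eps\Bigl(\frac{1+\chi^0}{1-\chi^0}\Bigr)^{\pm\eps},\qquad z_*^0=\lambda^{2\eps}
\end{equation}
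are solutions.

\begin{proposition}\label{prpSch}
The residue $\rho$ is rational. All weights occurring in $W$ are nonnegative rational numbers. The part of weight less than $1$ of an element of $W$ is a linear combination of the functions (\ref{eqModel}).
\end{proposition}
\begin{proof}
The lowest term in $x$ of a solution of weight $a$ is killed by $\cP_0$. By (\ref{eqInd}) these solutions therefore form a space of dimension at most two. The operator $\partial_\sL$ preserves this space and has no nonzero eigenvalue on $\cN$. So $\vartheta-a$ is nilpotent on it.

The initial forms of elements of $W$ span a space of dimension five. One of them, say $Z_0$, has nonzero weight. Then $\vartheta Z_0\neq0$, so $\val$ is nontrivial on $K_0$ by (\ref{eqFrame}). Next, $\lambda^a(c+c'(1-2r))$ solves (\ref{eqHG}) only if
\[ ca(a-2\eps)=c'(a-1)(a-1-2\eps)=0 . \]
So the homogeneous solutions killed by $\partial_r^2$ span a space of dimension at most four. Hence $\partial_r\neq0$ on $\gr K_0$. Lemma~\ref{lemRes}(1) applies, and $\vartheta=r\partial_r-\partial_2$ acts on $\gr K_0$.

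\emph{Claim.} Let $Z\neq0$ be a solution of weight $a$. Suppose that $P(\vartheta)Z\in\gr K_0$ for a polynomial $P$ with $P(a)\neq0$. Then $Z\in\gr K_0$, $a\in\{0,\eps,2\eps\}+\Z$ and $\partial_\sL Z=0$.

The first assertion follows from nilpotency. The last nonzero element $(\vartheta-a)^iZ=\lambda^aF$ also lies in $\gr K_0$, so $F'/F$ is algebraic. The function $F$ solves the hypergeometric equation obtained from (\ref{eqHG}) by putting $\vartheta=a$. Its exponent differences at $0,1,\infty$ are $a+\beta$, $a+\beta$ and $2\eps$. The projective monodromy group has a finite orbit on $\Ps^1$, and the local monodromy at $\infty$ has order greater than $5$. As in Schwarz's list (see \cite{Kim}), the group is therefore reducible or preserves a pair of points. In the first case $2(a+\beta)\pm2\eps$ is an odd integer for one choice of sign, so $a\in\{0,2\eps\}+\Z$. Otherwise the local monodromies at $0$ and $1$ exchange the two points. Then $a+\beta\in\frac12+\Z$, so $a\in\eps+\Z$. In either case no exponent difference is an integer. So there are two independent solutions of weight $a$ without logarithms, and they span all solutions of that weight. This proves the claim.

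The claim applies to $Z_0$, since $\vartheta Z_0=r\partial_rZ_0-\partial_2Z_0\in\gr K_0$. So the weight of $Z_0$ is a nonzero rational number. By (\ref{eqExp}), every weight occurring in $W$ has the form
\[ a=\frac{j-\ell c_i}{\rho+c_i'\ell},\qquad j\geq-O(w). \]
Hence $\rho\in\Q$, the weights have a common denominator, and they satisfy $a\geq-O(\eps)$. Now Lemma~\ref{lemRes}(2) applies.

Let $Z$ be any component of $z\in W$ of weight $a\neq0$. Choose $P$ with $P(0)=0$ and $P(a)\neq0$ such that $P(\vartheta)$ kills the finitely many lower components. Then $P(\vartheta)z\in\hat K_0$ has initial form $P(\vartheta)Z$, so the claim applies to $Z$. Thus all weights are nonnegative, and the only ones below $1$ are $0$, $\eps$ and $2\eps$. In weights $0$ and $\eps$, (\ref{eqModel}) contains a basis of all solutions. In weight $2\eps$ the solutions are $\lambda^{2\eps}(c+c'I_{1-\beta})$, and such a solution lies in $\gr K_0$ only if $c'=0$.
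\end{proof}

\begin{lemma}\label{lemGap}
Let $F$ be a polynomial of degree at most ten in the first and second derivatives of elements of $W$ with respect to $\partial_1,\partial_2$. Suppose that $F$ is the product of an element of $U$ and a monomial of bounded degree in $p^{-1},q^{-1},\xi_1z_1,\xi_2z_1$. If $\val F\geq\rho/2$, then $F=0$.
\end{lemma}
\begin{proof}
By Propositions~\ref{prpExp} and~\ref{prpSch}, a monomial $\lambda^ax^b$ in an element of $W$ has $b\geq-a$. Each $\partial_j$ preserves $a$ and lowers $b$ by at most one. So the monomials of $F$ have $a\geq1/2$ and $b\geq-a-O(1)$. Their indices $a\rho+\ell b$ are at least $\rho/3$, because $\ell=O(\eps\rho)$. Thus $\ord F\geq\rho/3$. If $F\neq0$, the definition of $w$ gives $\ord F=O(w)=O(\eps\rho)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmThree}]
Recall that $\partial_1=-\beta\xi_1/q$ and $\partial_2=\beta\xi_2/p$. If all weights of $z\in W$ are at least $1$, then $\partial_1z=\partial_2z=0$ by Lemma~\ref{lemGap}, so $z=0$. Since $\dim W=5$, there are therefore $z_0,z_+,z_-,z_*\in W$ whose parts of weight less than $1$ are $z_0^0,z_+^0,z_-^0,z_*^0$. Define elements of $L$ by
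\[
\chi=-\frac{\partial_1z_+\,\partial_2z_*}{\partial_2z_+\,\partial_1z_*},\qquad
A=\frac{\partial_1z_+}{\partial_1z_-},\qquad
B=\frac{\partial_1z_0\,\partial_1z_*}{\partial_1z_+\,\partial_1z_-}.
\]
We claim that
\begin{equation}\label{eqFer}
d\log A=2\beta\,d\log\frac{1-\chi}{1+\chi},\qquad d\log B=2\beta\,d\log\frac{\chi}{1-\chi^2}.
\end{equation}

From (\ref{eqFrame}) we compute, with a nonzero constant $c$,
\begin{gather*}
\partial_1z_\pm^0=\eps(1\mp\chi^0)z_\pm^0=\pm\chi^0\partial_2z_\pm^0,\qquad
\partial_1z_*^0=-\partial_2z_*^0=2\eps\lambda^{2\eps},\\
\partial_1z_0^0=c\,(\chi^0)^{2\beta}\bigl(1-(\chi^0)^2\bigr)^{2\eps}.
\end{gather*}
So if each $z_i$ is replaced by $z_i^0$, then $\chi$ becomes $\chi^0$ and (\ref{eqFer}) holds. Let $M$ be the product of the eight functions
\[
\partial_1z_0,\quad\partial_1z_\pm,\quad\partial_1z_*,\quad\partial_2z_+,\quad\partial_2z_*,\quad
\partial_2z_+\,\partial_1z_*\pm\partial_1z_+\,\partial_2z_* .
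\]
Each factor agrees with the corresponding nonzero expression in the $z_i^0$, up to a relative error of weight at least $1-2\eps$. Up to sign, $A$, $B$, $\chi$ and $1\pm\chi$ are Laurent monomials in these factors.

Let $\Psi$ be the difference of the two sides of an equation in (\ref{eqFer}), evaluated on $\partial_j$. Then $M\Psi$ is a polynomial of degree ten in first and second derivatives, and $\val(M\Psi)\geq(1-2\eps)\rho$. The functions $A,B,\chi$ do not change if every $\partial_kz$ is replaced by $\xi_kz/\xi_kz_1$. So $M\Psi$ has the product form required in Lemma~\ref{lemGap}. Hence $\Psi=0$, and (\ref{eqFer}) is proved.

Let $n'$ be the denominator of $2\beta=1-2\eps$, so that $n'\geq1/(2\eps)$. By (\ref{eqFer}) there are $X,X'\in L$ with
\[ X^{n'}=\frac{1-\chi}{1+\chi},\qquad X'^{\,n'}=\frac{4\chi}{1-\chi^2}. \]
They satisfy $X^{n'}+X'^{\,n'}=(1/X)^{n'}$. The function $\chi$ is nonconstant, since its residue is $\chi^0$. So $Y$ dominates the Fermat curve of degree $n'$, and so does a component of the preimage of a general line. Such a component has gonality at most two, while the Fermat curve has gonality $n'-1$. This is the desired contradiction.
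\end{proof}

\section{Examples}\label{secEx}
\begin{example}\label{exThree}
The following curves were studied by Cogolludo \cite{Cog}. For $k\geq3$ let
\begin{align*}
g_k&=(s^k+t^k-1)^2-4(st)^k\\
&=(1+s^k-t^k)^2-4s^k=(1+t^k-s^k)^2-4t^k .
\end{align*}
The three expressions give three maps from $S_{2k}$ to the curve $X^2=1+4Y^k$. Their $Y$-coordinates are $st/g_k^{1/k}$, $s/g_k^{1/k}$ and $t/g_k^{1/k}$. For $0<j<k/2$ the pullbacks of $Y^{j-1}dY/X$ lie in $V_{1/2+j/k}$. They are independent, because $\mu_k\times\mu_k$, acting on $s$ and $t$, multiplies them by three different characters.

The curve $g_k=0$ is reduced, and it is birational to $s^k=u^2$, $t^k=(1-u)^2$. So for odd $k$ the polynomial $g_k$ is irreducible, and $g_k(s,t^2)$ is a product of two distinct irreducible factors. Both have degree divisible by $2k$, and both have $m_{2k}\geq3$.
\end{example}

\begin{example}\label{exN}
Let $p,q>N$ be distinct primes, and let $F_1,F_2$ be general polynomials of degrees $q$ and $p$. Put $g=\prod_{i=1}^N(F_1^p-c_iF_2^q)$ with general $c_i$, and $\phi=F_1^p/F_2^q$. Choose $a$ with $a\equiv0\bmod q$ and $a\equiv-N\bmod p$. Up to a $pq$-th power, $g$ equals $G(\phi)=\phi^a\prod(\phi-c_i)$. The curve $y^{pq}=G$ has $N+2$ branch points, so $m_{pq}\geq N$.
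\end{example}

\begin{proof}[Proof of Corollaries~\ref{corRank} and~\ref{corAlex}]
The upper bounds follow from Theorem~\ref{thmMain}, using $\sum\varphi(n)k_n\leq2\dim J$ for the first. For $f=x^2+y^p$ and $g=g_p$ we have $k_{2p}=1$ and $m_{2p}=3$, so the rank is $3(p-1)=6\dim J$. The bound $\max(3,N)$ is attained in Example~\ref{exThree} for $N\leq2$, and in Example~\ref{exN} for $N\geq3$.
\end{proof}

The last example uses the twisted icosahedral forms of Klein \cite{Kle}; compare \cite{Fis}.

\begin{proof}[Proof of Proposition~\ref{prpIco}]
The invariants of the binary icosahedral group are generated by $F=xy(x^{10}+11x^5y^5-y^{10})$ and by forms $H,T$ of degrees $20$ and $30$, with $T^2+H^3=1728F^5$. Put $v=(x,y)$ and $v'=(-F_y,F_x)$, and define
\[ \tilde F(u)=F(uv+v')/F(v),\qquad\tilde H(u)=H(uv+v'),\qquad\tilde T(u)=T(uv+v'). \]
Considering degrees modulo $10$ shows that all three lie in $\C[H,T][u]$. They satisfy
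\[ \tilde T^2+\tilde H^3=(T^2+H^3)\tilde F^5 . \]
The polynomial $\tilde F$ is monic of degree $12$, and the group permutes its roots transitively. At $v=(0,y)$ it equals $(u-y^{10})^{11}(u+11y^{10})$. So it has a simple root at every nonzero point of $T^2+H^3=0$. In particular it is irreducible.

Specialize $H$ and $T$ to general quadratic polynomials in $s$. Then $\tilde F$ has total degree $12$ in $(s,u)$. It remains irreducible: this is an open condition, and by Bertini's theorem it holds for general linear polynomials. The sextic $R=T^2+H^3$ has simple zeros, at which $H\neq0$. Choose $u_0\in\C[s]$ of degree at most $5$ whose value at each of these zeros is the simple root of $\tilde F$. Put
\[ g=\tilde F(u_0+Rt)/R . \]
This is a polynomial of degree $78$ which is irreducible over $\C(s)$. Its leading coefficient in $t$ is $R^{11}$, and its coefficient of $t$ is coprime to $R$. Hence $g$ is irreducible.

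With $u=u_0+Rt$ we have $\tilde T^2+\tilde H^3=R^6g^5$. So $X=\tilde T/(R^3g^{5/2})$ and $Y=\tilde H/(R^2g^{5/3})$ define a nonconstant map from $S_6$ to the curve $X^2+Y^3=1$. The pullback of $dY/X$ lies in $V_{1/6}$. Theorem~\ref{thmMain} now gives $m_6=1$ and $\Phi_6=\{1/6\}$. For $f=x^2+y^3$ this means $k_6=0$, so the rank is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACL}
E.~Artal Bartolo, J.~I. Cogolludo-Agust\'in and A.~Libgober.
\newblock Albanese varieties of cyclic covers of the projective plane and orbifold pencils.
\newblock {\em Nagoya Math. J.}, 227:189--213, 2017.

\bibitem{BM}
W.~D. Brownawell and D.~W. Masser.
\newblock Vanishing sums in function fields.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 100:427--434, 1986.

\bibitem{CatCil}
F.~Catanese and C.~Ciliberto.
\newblock On the irregularity of cyclic coverings of algebraic surfaces.
\newblock In {\em Geometry of complex projective varieties (Cetraro, 1990)}. Mediterranean Press, Rende, 1993.

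\bibitem{Cog}
J.~I. Cogolludo.
\newblock Fundamental group for some cuspidal curves.
\newblock {\em Bull. London Math. Soc.}, 31:136--142, 1999.

\bibitem{CogLib}
J.~I. Cogolludo-Agust\'in and A.~Libgober.
\newblock Mordell--Weil groups of elliptic threefolds and the Alexander module of plane curves.
\newblock {\em J. Reine Angew. Math.}, 697:15--55, 2014.

\bibitem{Dar}
G.~Darboux.
\newblock {\em Le\c{c}ons sur la th\'eorie g\'en\'erale des surfaces}, volume~II.
\newblock Gauthier-Villars, Paris, 1889.

\bibitem{Fis}
T.~Fisher.
\newblock The Hessian of a genus one curve.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 104:613--648, 2012.

\bibitem{Kim}
T.~Kimura.
\newblock On Riemann's equations which are solvable by quadratures.
\newblock {\em Funkcial. Ekvac.}, 12:269--281, 1969.

\bibitem{Kle}
F.~Klein.
\newblock {\em Vorlesungen \"uber das Ikosaeder}.
\newblock Teubner, Leipzig, 1884.

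\bibitem{KloSyz}
R.~Kloosterman.
\newblock Cuspidal plane curves, syzygies and a bound on the MW-rank.
\newblock {\em J. Algebra}, 375:216--234, 2013.

\bibitem{Klo}
R.~Kloosterman.
\newblock Mordell--Weil lattices and toric decompositions of plane curves.
\newblock {\em Math. Ann.}, 367:755--783, 2017.

\bibitem{LibPlane}
A.~Libgober.
\newblock Alexander invariants of plane algebraic curves.
\newblock In {\em Singularities, Part 2 (Arcata, 1981)}, volume~40 of {\em Proc. Sympos. Pure Math.}, pages 135--143. Amer. Math. Soc., 1983.

\bibitem{LibIso}
A.~Libgober.
\newblock On Mordell--Weil groups of isotrivial abelian varieties over function fields.
\newblock {\em Math. Ann.}, 357:605--629, 2013.

\bibitem{Sal}
S.~Salami.
\newblock Equivariant homomorphisms and Mordell--Weil groups of twists of Albanese varieties of cyclic multiple planes.
\newblock Preprint, \texttt{arXiv:2611.19675}, 2026.

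\end{thebibliography}

\end{document}
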